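\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\p}{\mathbb P}
\newcommand{\q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\forces}{\Vdash}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\fin}[1]{[#1]^{<\omega}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Lim}{Lim}

\title{Small forcing can create Erd\H os cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Forcing of size less than a large cardinal $\kappa$ is expected neither to destroy nor to create the large cardinal property of $\kappa$. We show that this principle fails for Erd\H os cardinals. It is consistent that there is no $\omega_1$-Erd\H os cardinal, and yet forcing with a Suslin tree produces a proper class of them. More generally, for every ordinal $\alpha$ of uncountable cofinality $\lambda$, we kill all $\alpha$-Erd\H os cardinals so softly that every $\lambda$-Suslin tree brings all of them back. We show that the size $\lambda$ is optimal, and that for $\alpha$ of countable cofinality no $\alpha$-Erd\H os cardinal can be created without adding countable sequences.
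\end{abstract}

\maketitle

\section{Introduction}

L\'evy and Solovay proved in~\cite{LS} that a cardinal $\kappa$ is measurable after forcing with a poset of size less than $\kappa$ if and only if it was measurable before. The same turned out to hold for one large cardinal notion after another, and it has become a working principle that small forcing has no effect on large cardinals. The harder half of the principle says that large cardinals are not created. Hamkins and Woodin established it for strong and Woodin cardinals (cf.~\cite{HW}), and Hamkins extended it, for most notions defined by elementary embeddings, to all extensions with the cover and approximation properties (cf.~\cite{Ham}). Carmody, Gitman and Habi\v c carried these results into the Ramsey-like hierarchy. They showed that an extension with the $\delta$-cover and $\delta$-approximation properties and no new countable sequences has no new Ramsey or $\alpha$-iterable cardinals above $\delta$, and they used this to kill the Mitchell-like rank of a Ramsey cardinal softly (cf.~\cite{CGH}).

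In this article, we show that the principle fails for the oldest notion in that part of the hierarchy, the partition cardinals of Erd\H os and Hajnal~\cite{EH}. We use Baumgartner's formulation~\cite{Bau}. A function $f$ on the finite subsets of a set of ordinals is \emph{regressive} if $f(\emptyset)=0$ and $f(a)<\max(1,\min a)$ for all nonempty $a$. A set $I$ is \emph{homogeneous} for $f$ if $f$ is constant on $[I]^n$ for each $n<\omega$.

\begin{definition}
Suppose that $\alpha$ is a limit ordinal. An inaccessible cardinal $\kappa>\alpha$ is \emph{$\alpha$-Erd\H os} if for every club $C\subseteq\kappa$, every regressive $f:\fin C\to\kappa$ has a homogeneous set of order type $\alpha$.
\end{definition}

\noindent The least $\kappa$ with $\kappa\to(\omega_1)^{<\omega}_2$ is precisely the least $\omega_1$-Erd\H os cardinal (cf.~\cite{Sch,Bau}), so the choice of definition does not affect our first theorem.

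\begin{theorem}\label{th:suslin}
If it is consistent that there is an $\omega_1$-Erd\H os cardinal, then it is consistent that there is no $\omega_1$-Erd\H os cardinal, but some Suslin tree forces that there is one. Starting from a proper class of $\omega_1$-Erd\H os cardinals, we can arrange that there is none, but some Suslin tree forces that there is a proper class of them.
\end{theorem}

A Suslin tree has size $\omega_1$, is ccc, and adds no countable sequences. So the extension in Theorem~\ref{th:suslin} has the $\omega_2$-cover and $\omega_2$-approximation properties and meets all the hypotheses of the theorems in~\cite{CGH}. An $\omega_1$-Erd\H os cardinal is a limit of $\omega_1$-iterable cardinals (cf.~\cite{SW}), and a Ramsey cardinal is a limit of $\omega_1$-Erd\H os cardinals. Thus, the principle breaks down strictly between two notions for which it holds. It also follows that the existence of a proper class of $\omega_1$-Erd\H os cardinals is not invariant under set forcing, even under ccc forcing.

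There are two familiar ways to create large cardinals by forcing, and neither gives such a result. The first uses a poset as large as the cardinal. Kunen showed, for instance, that a $\kappa$-Suslin tree can make $\kappa$ measurable (cf.~\cite{Kun}). The second collapses cardinals, and so changes the meaning of a parameter in the definition. This is how Kleinberg turned J\'onsson cardinals into Rowbottom cardinals (cf.~\cite{Kan}, and see~\cite{AS} for other ways of forcing Rowbottom cardinals). It is likewise easy, using $0^\#$, to create an $\alpha$-Erd\H os cardinal over $L$ by making $\alpha$ countable. Our poset is small and preserves all cofinalities.

Theorem~\ref{th:suslin} is a special case of the following soft killing theorem.

\begin{theorem}\label{th:main}
Suppose that $\alpha$ is an ordinal of uncountable cofinality $\lambda$. There is a class forcing extension $V[G]$, with no new $\alpha$-sequences of ordinals, such that:
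\begin{enumerate}
\item There are no $\alpha$-Erd\H os cardinals in $V[G]$.
\item After forcing over $V[G]$ with any $\lambda$-Suslin tree, every $\alpha$-Erd\H os cardinal of $V$ is again $\alpha$-Erd\H os.
\end{enumerate}
\end{theorem}

\noindent What survives in $V[G]$ is a partition property in which the homogeneous set is replaced by a family of ordinals indexed by a tree, homogeneous along each chain. We will show that this property holds for every tree on $\alpha$ without a cofinal branch. Adding a branch of length $\alpha$ then produces actual homogeneous sets.

Both the cofinality assumption and the size of the tree are optimal.

\begin{theorem}\label{th:positive}
Suppose that $V\subseteq V'$ are transitive models of $\ZFC$ with the same ordinals and that $\kappa$ is $\alpha$-Erd\H os in $V'$. Then $\kappa$ is $\alpha$-Erd\H os in $V$, provided that one of the following holds in $V'$.
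\begin{enumerate}
\item The pair $V\subseteq V'$ has the $\delta$-cover and $\delta$-approximation properties for some uncountable cardinal $\delta\leq\cf(\alpha)$.
\item $\cf(\alpha)=\omega$ and $V^\omega\subseteq V$.
\end{enumerate}
\end{theorem}

\noindent For countable $\alpha$, Silver showed that $\alpha$-Erd\H os cardinals go down to every inner model in which $\alpha$ is countable (cf.~\cite{Sil}).

The two posets we iterate are modeled on the forcing to add a square sequence, with or without a thread, and on Kunen's forcing to add a Suslin tree, with or without a branch. Building master conditions along a set of indiscernibles goes back to Silver's consistency proof for Chang's Conjecture (see~\cite{NS} for a version involving squares and threads). The new ingredient is a master condition that is built along a tree. It is a condition precisely because the tree has no cofinal branch.

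\section{Preliminaries}\label{sec:prelim}

\subsection{Properties of Erd\H os cardinals}
By a \emph{structure on $V_\kappa$} we mean a structure $\A=\la V_\kappa,\in,\lhd,\alpha,\ldots\ra$ in a countable language, where $\lhd$ is a well-ordering of $V_\kappa$ and $\alpha$ is a constant. An increasing sequence $\la\gamma_i\mid i<\alpha\ra$ of ordinals below $\kappa$ is \emph{good} for $\A$ if for every $i<\alpha$, we have $\A\restrict V_{\gamma_i}\prec\A$, and $\{\gamma_j\mid i\leq j<\alpha\}$ is a set of order indiscernibles for $\A$ over parameters from $V_{\gamma_i}$ (cf.~\cite{DJK}).

Let us call a sequence $\la z_i\mid i<\alpha\ra$ \emph{uniform} if there is a function $\tau$, definable over $\A$, such that $z_i=\tau(\gamma_i,\ldots,\gamma_{i+n})$ for all $i$. The following consequence of goodness will be used repeatedly:
\begin{equation}\label{eq:cohere}
\text{if the $z_i\subseteq V_{\gamma_i}$ are uniform, then $z_i=z_j\cap V_{\gamma_i}$ for all $i<j$.}
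\end{equation}
Note also that if a club $C$ and a regressive function $f$ on $\fin C$ are predicates of $\A$, then the $\gamma_i$ lie in $C$ and form a homogeneous set for $f$. This is because the value of $f$ on the first $n$ of them is a parameter from $V_{\gamma_0}$.

The next lemma is standard, and we include the proof.

\begin{lemma}\label{lem:good}
If $\kappa$ is $\alpha$-Erd\H os, then every structure $\A$ on $V_\kappa$ has a good sequence consisting of Mahlo cardinals above $\alpha$ that are not $\alpha$-Erd\H os. In particular, $\kappa$ is Mahlo.
\end{lemma}

\begin{proof}
Fix a bijection $e:\kappa\to V_\kappa$, and let $C$ be the club of $\beta$ such that $e$ maps $\beta$ onto $V_\beta$ and $\A\restrict V_\beta\prec\A$. Suppose that $a\subseteq C$ has even positive size, with lower half $b$ and upper half $b'$. If some formula with parameters from $V_{\min a}$ distinguishes $b$ from $b'$, let $f(a)=1+\xi$, where $\xi$ is least such that $e(\xi)$ codes such a formula. In all other cases let $f(a)=0$. One formula cannot distinguish each two of three tuples, so $f$ vanishes on the finite subsets of any infinite homogeneous set. A homogeneous set of order type $\alpha$ is therefore good, since any two tuples from it can be compared with a third lying above both.

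Choose a good sequence with $\gamma_0$ as small as possible. A good sequence for $\A\restrict V_{\gamma_0}$ would be good for $\A$, so $\gamma_0$ is not $\alpha$-Erd\H os, and by indiscernibility no $\gamma_i$ is. By elementarity, the $\gamma_i$ are strong limit cardinals above $\alpha$. If they were singular, we could let $z_i$ be the $\lhd$-least cofinal subset of $\gamma_i$ of order type less than $\gamma_i$. By (\ref{eq:cohere}), applied to $z_i$ and to $\{\otp(z_i)\}$, the set $z_0$ would be a proper initial segment of $z_1$ with the same order type, which is absurd. If they were not Mahlo, we could let $z_i$ be the $\lhd$-least club in $\gamma_i$ containing no regular cardinal, and (\ref{eq:cohere}) would give $\gamma_0\in z_1$. Finally, $\kappa$ is Mahlo because any club can be made a predicate of $\A$.
\end{proof}

A \emph{tree on $\alpha$} is a tree order $<_T$ on the set $\alpha$ such that $u<_Tt$ implies $u<t$. A \emph{branch} is a downward closed chain. We say that a branch is \emph{cofinal in} a limit ordinal $i\leq\alpha$ if it is a cofinal subset of $i$, and simply \emph{cofinal} if $i=\alpha$.

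\begin{definition}
Suppose that $T$ is a tree on $\alpha$. An inaccessible cardinal $\kappa>\alpha$ is \emph{$T$-Erd\H os} if for every club $C\subseteq\kappa$ and regressive $f:\fin\kappa\to\kappa$, there are an increasing sequence $\la\gamma_t\mid t<\alpha\ra$ of regular cardinals in $C$ and ordinals $\la v_n\mid n<\omega\ra$ such that
\[
f(\{\gamma_{t_1},\ldots,\gamma_{t_n}\})=v_n\quad\text{whenever}\quad t_1<_T\cdots<_Tt_n<_Tt_{n+1}.
\]
\end{definition}

\noindent By Lemma~\ref{lem:good}, when $T$ is the usual order on $\alpha$, this says exactly that $\kappa$ is $\alpha$-Erd\H os.

\subsection{Forcing constructions}
First, we observe that small forcing can turn the tree property just defined into the full Erd\H os property.

\begin{lemma}\label{lem:revive}
Suppose that $\kappa$ is $T$-Erd\H os and $h$ is $V$-generic for a poset $\B$ of size less than $\kappa$. If $T$ has a chain of order type $\alpha$ in $V[h]$, then $\kappa$ is $\alpha$-Erd\H os in $V[h]$. In particular, small forcing preserves $\alpha$-Erd\H os cardinals.
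\end{lemma}

\begin{proof}
The cardinal $\kappa$ remains inaccessible. Fix names $\dot C$ for a club in $\kappa$ and $\dot f$ for a regressive function on $\fin\kappa$. In $V$, enumerate all partial functions from $\B$ to $\kappa$ in order type $\kappa$. Let $C$ be a club above $|\B|$, forced to be contained in $\dot C$, such that for $\beta\in C$, every partial function with range bounded in $\beta$ has index less than $\beta$.

For $a\in\fin\kappa$, let $e_a$ be the partial function with $e_a(b)=v$ if and only if $b\forces\dot f(a)=v$. Let $f(a)$ be the index of $e_a$ if $a\neq\emptyset$ and this index is less than $\min a$, and let $f(a)=0$ otherwise. The first case applies whenever $\min a$ is a regular cardinal in $C$. Now take $\la\gamma_t\mid t<\alpha\ra$ for $C$ and $f$, and let $B\in V[h]$ be a chain of order type $\alpha$. Since $B$ has no last element, for finite $a\subseteq\{\gamma_t\mid t\in B\}$ the function $e_a$ depends only on $|a|$. Hence so does $\dot f_h(a)$.
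\end{proof}

A poset is \emph{${\leq}\mu$-strategically closed} if the player who moves at even stages, including limit stages, has a strategy for completing a descending sequence of length $\mu+1$. We will use an Easton support iteration $\p$ which forces only at Mahlo cardinals $\beta>\alpha$. The iterand at $\beta$ will be a subset of the $V_\beta$ of the current model, countably closed, and ${\leq}\mu$-strategically closed for every $\mu<\beta$. We view conditions as partial functions whose domains are bounded below every inaccessible cardinal. The following facts about such iterations are standard (cf.~\cite{Cum}). Here $\beta>\alpha$ is Mahlo.
\begin{enumerate}
\item The poset $\p_\beta\subseteq V_\beta$ has the $\beta$-cc, $\beta$ remains inaccessible throughout the iteration, and every element of the iterand at $\beta$ has a name in $V_\beta$.
\item The iteration is countably closed, adds no $\alpha$-sequences of ordinals, and preserves $\ZFC$.
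\item The part of the iteration above $\beta$ adds no $\beta$-sequences over $V[G_{\beta+1}]$. A $\p_{\beta+1}$-name for a condition in this part can be represented by a condition of $\p$ whose domain lies above $\beta$.
\end{enumerate}
We allow only names from $V_\beta$ at stage $\beta$. Let $\R_\beta$ be the set of pairs $(p,\dot q)\in V_\beta$ such that $p\in\p_\beta$ and $\dot q$ is a $\p_\beta$-name forced to be in the iterand at $\beta$. Thus, $\R_\beta$ is a copy of $\p_{\beta+1}$ that is contained in $V_\beta$.

\section{Adding a tree of counterexamples}\label{sec:posets}

In this section and the next, we fix an ordinal $\alpha$ of uncountable cofinality $\lambda$.

If $c$ is club in a limit ordinal $\theta$, possibly of countable cofinality, let $\Lim(c)$ be the set of its limit points, including $\theta$. Suppose that $x$ is a regressive function on $\fin c$. We write $c_x=c$ and call $\theta$ the \emph{height} of $x$. For $d\subseteq c$, we abbreviate $x\restrict\fin d$ by $x\restrict d$. The \emph{initial segments} of $x$ are the functions $y=x\restrict(c\cap\eta)$ for $\eta\in\Lim(c)$, and for these we write $y\sqsubseteq x$.

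We call $x$ a \emph{counterexample} if it has no homogeneous set of order type $\alpha$. So an inaccessible $\beta>\alpha$ fails to be $\alpha$-Erd\H os exactly when there is a counterexample of height $\beta$. A \emph{thread} through a set $X$ of counterexamples is the union of a strictly $\sqsubseteq$-increasing $\lambda$-sequence from $X$. A thread is a regressive function on a club and its height has cofinality $\lambda$, but it need not be a counterexample.

\begin{definition}
Suppose that $\beta>\alpha$ is inaccessible. The conditions of $\s_\beta$ are the pairs $(\theta,X)$, where $\theta<\beta$ and $X$ is a set of counterexamples of height at most $\theta$, such that:
\begin{enumerate}
\item[(S1)] $X$ is closed under initial segments.
\item[(S2)] Every thread through $X$ belongs to $X$.
\item[(S3)] If $\cf(\eta)>\alpha$ and $\eta$ is a limit of heights of elements of $X$, then $X$ has an element of height $\eta$.
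\end{enumerate}
We let $(\theta',X')\leq(\theta,X)$ if $\theta\leq\theta'$ and $X$ is the set of elements of $X'$ of height at most $\theta$.
\end{definition}

\noindent We can always increase $\theta$ without changing $X$. Lower bounds will be obtained from the following criterion.

\begin{lemma}\label{lem:limit}
Suppose that $\la(\theta_\xi,X_\xi)\mid\xi<\mu\ra$ is a descending sequence in $\s_\beta$ of limit length $\mu<\beta$, with the $\theta_\xi$ strictly increasing. Let $\theta=\sup_\xi\theta_\xi$ and $X=\bigcup_\xi X_\xi$. Suppose that $N$ is a set of counterexamples of height $\theta$ such that:
\begin{enumerate}
\item All proper initial segments of elements of $N$ are in $X$.
\item Every thread through $X$ of height $\theta$ is in $N$.
\item If $\cf(\theta)>\alpha$, then $N\neq\emptyset$.
\end{enumerate}
Then $(\theta,X\cup N)$ is a lower bound for the sequence.
\end{lemma}

\begin{proof}
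The elements of $N$ are $\sqsubseteq$-maximal, so they do not occur in any strictly increasing $\lambda$-sequence. An instance of (S1), (S2) or (S3) at a height below $\theta$ holds because it holds in some $X_\xi$. The instances at height $\theta$ are the hypotheses.
\end{proof}

\begin{lemma}\label{lem:strategic}
The poset $\s_\beta$ is countably closed and ${\leq}\mu$-strategically closed for every $\mu<\beta$.
\end{lemma}

\begin{proof}
If $\cf(\theta)=\omega$ in Lemma~\ref{lem:limit}, we can take $N=\emptyset$. This gives countable closure.

Fix $\mu<\beta$ and let $\nu=\omega\cdot\mu$. If $c$ is a club of order type at most $\nu$ with $\min c>\nu$, define $x_c(a)=\otp(c\cap\min a)$ for nonempty $a\in\fin c$. This function is regressive and one-to-one on singletons, so it is a counterexample. The good player will make sure that in each of her nontrivial moves $(\theta,X)$ there is exactly one element of height $\theta$, that it has the form $x_c$, and that these clubs $c$ end-extend one another.

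Suppose that her opponent has played $(\zeta,Z)$, where we may assume that $\zeta\geq\nu$. She forms $c'$ from her previous club, if there is one, by adding its supremum and the interval $(\zeta,\zeta+\omega)$, and she plays $(\zeta+\omega,Z\cup\{x_{c'}\})$. At a limit stage, she lets $c$ be the union of her clubs and applies Lemma~\ref{lem:limit} with $N=\{x_c\}$. To check hypothesis (2), suppose that $y$ is a thread of height $\theta=\sup c$. Then $\cf(\theta)=\lambda$ is uncountable and the heights of her earlier moves form a club in $\theta$, so cofinally many of them are in $\Lim(c_y)$. At each such height, the initial segment of $y$ must be the unique element she placed there. So $y=x_c$.
\end{proof}

\begin{lemma}\label{lem:kill}
After forcing with $\s_\beta$, the cardinal $\beta$ is not $\alpha$-Erd\H os.
\end{lemma}

\begin{proof}
Work in the extension, and let $X$ be the union of the second coordinates of the conditions in the generic filter. No sequences of length less than $\beta$ were added. So $X$ consists of counterexamples, satisfies (S1) and (S2), and satisfies (S3) for $\eta<\beta$. By density, the heights of its elements are unbounded in $\beta$.

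Suppose that $\beta$ is $\alpha$-Erd\H os, and let $\la\gamma_i\mid i<\alpha\ra$ be a good sequence, as in Lemma~\ref{lem:good}, for a structure with the predicate $X$. By elementarity, each $\gamma_i$ is a limit of heights. So by (S3), we can let $x_i$ be the $\lhd$-least element of $X$ of height $\gamma_i$. By (\ref{eq:cohere}), for $i<j$ we have $x_i\sqsubseteq x_j$, and hence $\gamma_i\in c_{x_j}$. Since $\cf(\alpha)=\lambda$, the union $x=\bigcup_{i<\alpha}x_i$ is a thread, and so $x\in X$.

For $i_1<\cdots<i_n<j$, the ordinal $x(\{\gamma_{i_1},\ldots,\gamma_{i_n}\})$ can be computed from $x_j$, so it is the value of a fixed definable function at $(\gamma_{i_1},\ldots,\gamma_{i_n},\gamma_j)$. At the first $n+1$ indiscernibles this value is below $\gamma_0$, so it is the same for all tuples. Thus, $\{\gamma_i\mid i<\alpha\}$ is homogeneous for $x$, contradicting that $x$ is a counterexample.
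\end{proof}

If there is already a counterexample of height $\beta$, we can use it to add a generic for $\s_\beta$ by closed forcing.

\begin{definition}
Suppose that $\beta>\alpha$ is inaccessible and $F$ is a counterexample of height $\beta$. The conditions of $\q(F)$ are the trivial condition $(0,\emptyset,\emptyset)$ and the triples $(\theta,X,c)$ such that:
\begin{enumerate}
\item[(Q1)] $(\theta,X)\in\s_\beta$, the set $c\subseteq c_F$ is club in $\theta$, and $F\restrict c\in X$.
\item[(Q2)] Every element of $X$ whose height is in $\Lim(c)$ is a subset of $F$.
\end{enumerate}
We let $(\theta',X',c')\leq(\theta,X,c)$ if $(\theta',X')\leq(\theta,X)$ and $c'\cap\theta=c$. We call $\theta$ the \emph{height} of $(\theta,X,c)$, and $(\theta,X)$ its \emph{$\s$-part}.
\end{definition}

\noindent Two conditions with a common extension are comparable, so a generic filter for $\q(F)$ is a descending sequence.

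\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item The poset $\q(F)$ is ${<}\beta$-closed.
\item Suppose that $(\theta,X,c)\in\q(F)$ and $(\zeta,Z)\leq(\theta,X)$ in $\s_\beta$. Let $w$ consist of the first $\omega$ elements of $c_F$ above $\zeta$, and let $c'=c\cup\{\theta\}\cup w$, omitting $\theta$ if $\theta=0$. Then
\[
(\sup w,\ Z\cup\{F\restrict c'\},\ c')
\]
is a condition below $(\theta,X,c)$ whose $\s$-part extends $(\zeta,Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a strictly descending sequence of limit length less than $\beta$. Let $\theta$, $X$ and $c$ be the unions of the three coordinates. If $y$ is a thread through $X$ of height $\theta$, then $\cf(\theta)=\lambda$, so $\Lim(c_y)\cap\Lim(c)$ is unbounded in $\theta$. By (Q2), the initial segments of $y$ at these heights are subsets of $F$. Hence $y\subseteq F$, and in particular $y$ is a counterexample. Let $N$ consist of $F\restrict c$ and all such threads. By Lemma~\ref{lem:limit}, $(\theta,X\cup N,c)$ is a lower bound.

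For (2), note that $\Lim(c')=\Lim(c)\cup\{\sup w\}$. So the proper initial segments of $F\restrict c'$ are in $X$, and (Q2) has only one new instance. Adding a single maximal element creates no new instances of (S2) or (S3).
\end{proof}

Observe that membership in $\s_\beta$ and in $\q(F)$, for a given pair or triple, is absolute between models with the same $\alpha$-sequences of ordinals. Also, if $F\sqsubseteq F'$ are counterexamples of inaccessible heights above $\alpha$, then $\q(F)\subseteq\q(F')$.

\section{Killing Erd\H os cardinals softly}\label{sec:soft}

For each Mahlo $\beta>\alpha$ that is not $\alpha$-Erd\H os in $V$, fix a counterexample $F_\beta\in V$ of height $\beta$.\footnote{If there is a proper class of such $\beta$, this uses global choice, which can be forced without adding sets.} Let $\p$ be the Easton support iteration which, at a Mahlo cardinal $\beta>\alpha$, forces with $\s_\beta$ if $\beta$ is $\alpha$-Erd\H os in $V$, and with $\q(F_\beta)$ otherwise. Both posets are computed in $V[G_\beta]$, where $F_\beta$ is still a counterexample because no $\alpha$-sequences have been added. By Lemmas~\ref{lem:strategic} and~\ref{lem:Q}, this is an iteration of the kind described in Section~\ref{sec:prelim}.

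\begin{lemma}\label{lem:none}
If $G\subseteq\p$ is $V$-generic, then there are no $\alpha$-Erd\H os cardinals in $V[G]$.
\end{lemma}

\begin{proof}
Suppose that $\kappa$ is $\alpha$-Erd\H os in $V[G]$. Counterexamples from $V$ remain counterexamples, so $\kappa$ is $\alpha$-Erd\H os in $V$, and we forced with $\s_\kappa$ at stage $\kappa$. By Lemma~\ref{lem:kill}, there is a counterexample of height $\kappa$ in $V[G_{\kappa+1}]$. It is still a counterexample in $V[G]$, which is a contradiction.
\end{proof}

\begin{theorem}\label{th:tree}
Suppose that $\kappa$ is $\alpha$-Erd\H os and $T$ is a tree on $\alpha$ with no cofinal branch. Then $\p_{\kappa+1}$, and hence also $\p$, forces that $\kappa$ is $T$-Erd\H os.
\end{theorem}

\noindent The proof has three steps. We first use the generic at each indiscernible $\gamma_i$ to predict a given coloring below $\gamma_i$. Next, we attach to each $\gamma_i$ a condition, its \emph{link}, such that a finite set of indiscernibles gets the intended color whenever the generic at each of them contains the link of the previous one. Finally, we build a condition that puts the link of $\gamma_u$ into the generic at $\gamma_t$ whenever $u<_Tt$.

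\begin{proof}
The iteration above $\kappa$ adds no subsets of $\kappa$, so it suffices to consider $\R_\kappa$. Fix $k_0\in\R_\kappa$ and $\R_\kappa$-names $\dot C$ for a club in $\kappa$ and $\dot f$ for a regressive function on $\fin\kappa$. We will find an extension of $k_0$ forcing that $\dot C$ and $\dot f$ have a witnessing sequence.

Let $\A$ be a structure on $V_\kappa$ with a constant for $k_0$, and with predicates for the map $\beta\mapsto F_\beta$, for $\R_\kappa$ and its order, and for the relations $k\forces\dot f(a)=v$ and $k\forces\xi\in\dot C$. The posets $\R_\beta$ for $\beta<\kappa$ are uniformly definable over $\A$. Let $\la\gamma_i\mid i<\alpha\ra$ be a good sequence for $\A$ as in Lemma~\ref{lem:good}. The $\gamma_i$ are not $\alpha$-Erd\H os, so the iterand at $\gamma_i$ is $\q(F_{\gamma_i})$.

By (\ref{eq:cohere}), $F_{\gamma_i}\sqsubseteq F_{\gamma_j}$ for $i<j$. Let $F=\bigcup_{i<\alpha}F_{\gamma_i}$. By the observation at the end of Section~\ref{sec:posets}, we have
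\[
\R_{\gamma_i}\subseteq\R_{\gamma_j}\quad\text{for }i<j.
\]
Note that this inclusion moves the last coordinate from stage $\gamma_i$ to stage $\gamma_j$, so it is not the usual complete embedding. If $G\subseteq\p_\kappa$ is generic, we let $g_i$ be the filter added at stage $\gamma_i$, and
\[
G(i)=\{(p,\dot q)\in\R_{\gamma_i}\mid p\in G\text{ and }\dot q_G\in g_i\}.
\]
This is a $V$-generic filter on $\R_{\gamma_i}$.

Suppose that $k=(p',\dot s)\in\R_\kappa\cap V_{\gamma_i}$. Then $p'\in\p_{\gamma_i}$, and by absoluteness $\dot s$ is a $\p_{\gamma_i}$-name for an element of $\s_{\gamma_i}$. Let us say that $r=(p,\dot q)\in\R_{\gamma_i}$ \emph{lies below} $k$ if $p\leq p'$ and $p$ forces that the $\s$-part of $\dot q$ extends $\dot s$. This passes to extensions of $r$. If $r$ lies below both $k$ and $k'$, then $k$ and $k'$ are compatible.

\begin{claim}\label{cl:dense}
If $D\subseteq\R_\kappa$ is dense and definable over $\A$ from parameters in $V_{\gamma_i}$, then densely many $r\in\R_{\gamma_i}$ lie below an element of $D\cap V_{\gamma_i}$.
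\end{claim}

\begin{proof}
Given $(p,\dot q)\in\R_{\gamma_i}$, let $\dot s\in V_{\gamma_i}$ name the $\s$-part of $\dot q$. Then $(p,\dot s)\in\R_\kappa$, and by elementarity it has an extension $(p',\dot s')\in D\cap V_{\gamma_i}$. By Lemma~\ref{lem:Q}~(2), there is a name $\dot q'$ such that $p'$ forces that $\dot q'\leq\dot q$ and that the $\s$-part of $\dot q'$ extends $\dot s'$. So $(p',\dot q')$ is as required.
\end{proof}

We can therefore define an $\R_{\gamma_i}$-name $\dot f^0_i$ for a regressive function on $\fin{\gamma_i}$ as follows: $\dot f^0_i(a)=v$ if and only if some element of the generic filter lies below some $k\in\R_\kappa\cap V_{\gamma_i}$ with $k\forces\dot f(a)=v$. Given any $\R_{\gamma_i}$-name $\dot f^n_i$ and a generic $G\subseteq\p_\kappa$, we write $f^n_i$ for its interpretation by $G(i)$.

\begin{claim}\label{cl:links}
There are $\R_{\gamma_i}$-names $\dot f^n_i$ for functions on $\fin{\gamma_i}$, ordinals $v_n$, and conditions $\ell_*=(p_*,\dot q_*)\in\R_{\gamma_0}$ and $\ell_i=(p_i,\dot q_i)\in\R_{\gamma_{i+1}}$, for $i<\alpha$ and $n<\omega$, such that for every generic $G\subseteq\p_\kappa$:
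\begin{enumerate}
\item The domain of $p_i$ is contained in $(\gamma_i,\gamma_{i+1})$. If $p_i\in G$, then $(\dot q_i)_G$ has height greater than $\gamma_i$ and extends every element of $g_i$.
\item If $i<j$ and $\ell_i\in G(j)$, then $f^n_j(a\cup\{\gamma_i\})=f^{n+1}_i(a)$ for all $n<\omega$ and $a\in\fin{\gamma_i}$.
\item The condition $\ell_*$ lies below $k_0$, and $p_*$ forces that $\dot q_*$ is nontrivial. If $\ell_*\in G(j)$, then $f^n_j(\emptyset)=v_n$ for all $n<\omega$.
\end{enumerate}
\end{claim}

\begin{proof}
By recursion on $n$, simultaneously for all $i$, we choose the names $\dot f^n_i$ and descending conditions $\ell^n_i\in\R_{\gamma_{i+1}}$ that are trivial up to and including stage $\gamma_i$. Each $\dot f^n_i$ will name a function from $\fin{\gamma_i}$ to $\gamma_i$ that is regressive except possibly at $\emptyset$. We identify the name with the set
\[
D^n_i=\{(r,a,v)\mid r\in\R_{\gamma_i}\text{ and }r\forces\dot f^n_i(a)=v\}\subseteq V_{\gamma_i}.
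\]

We already have $\dot f^0_i$. The filter $g_i$ is a descending sequence of length at most $\gamma_i$ in $\q(F_{\gamma_{i+1}})$. So by Lemma~\ref{lem:Q}, it has a lower bound there of height greater than $\gamma_i$. Let $\ell^0_i$ be the $\lhd$-least condition of the form $(\emptyset,\dot q)$, where $\dot q$ names such a lower bound.

Suppose that stage $n$ is complete. The part of $\R_{\gamma_{i+1}}$ above $\gamma_i$ adds no $\gamma_i$-sequences over $V[G_{\gamma_i+1}]$. So in that model, $\ell^n_i$ has an extension deciding the function $a\mapsto\dot f^n_{i+1}(a\cup\{\gamma_i\})$ on $\fin{\gamma_i}$. This function takes values below $\gamma_i$ and is regressive except possibly at $\emptyset$. Passing to names, we get a condition $\ell^{n+1}_i\leq\ell^n_i$, trivial up to and including $\gamma_i$, and an $\R_{\gamma_i}$-name $\dot f^{n+1}_i$ such that
\begin{equation}\label{eq:link}
(r,a,v)\in D^{n+1}_i\quad\text{implies}\quad(r^\frown\ell^{n+1}_i,\ a\cup\{\gamma_i\},\ v)\in D^n_{i+1}.
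\end{equation}
Here $r^\frown\ell$ is the element of $\R_{\gamma_{i+1}}$ that agrees with $r$ up to and including stage $\gamma_i$, and with $\ell$ afterwards. We choose the $\lhd$-least such pair $(\ell^{n+1}_i,D^{n+1}_i)$.

By induction on $n$, the sequences $\la\ell^n_i\mid i<\alpha\ra$ and $\la D^n_i\mid i<\alpha\ra$ are uniform. So (\ref{eq:cohere}) gives
\begin{equation}\label{eq:tables}
D^n_i\subseteq D^n_j\quad\text{for }i\leq j.
\end{equation}
By countable closure, let $\ell_i$ be a lower bound of $\la\ell^n_i\mid n<\omega\ra$ that is trivial up to and including $\gamma_i$. Then (1) holds.

For (2), suppose that $\ell_i\in G(j)$ and $f^{n+1}_i(a)=v$. Choose $r\in G(i)$ with $(r,a,v)\in D^{n+1}_i$. By (\ref{eq:link}) and (\ref{eq:tables}), the triple $(r^\frown\ell_i,a\cup\{\gamma_i\},v)$ is in $D^n_{i+1}\subseteq D^n_j$. The first coordinate of $r^\frown\ell_i$ is in $G$, and its second coordinate is $\dot q_i$, whose value is in $g_j$. So $r^\frown\ell_i\in G(j)$, and $f^n_j(a\cup\{\gamma_i\})=v$.

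For (3), note that $k_0\in V_{\gamma_0}$. By Lemma~\ref{lem:Q}~(2), some element of $\R_{\gamma_0}$ with nontrivial last coordinate lies below $k_0$. Using countable closure, extend it to a condition $\ell_*$ that decides $\dot f^n_0(\emptyset)$, say as $v_n$, for every $n$. Then $(\ell_*,\emptyset,v_n)\in D^n_0\subseteq D^n_j$ for all $j$.
\end{proof}

It will be convenient to add $*$ to $T$ as a new least node, and to regard it as smaller than every ordinal.

\begin{claim}\label{cl:master}
There is $p\in\p_\kappa$, extending $p_*$, such that for every generic $G$ containing $p$:
\begin{enumerate}
\item $\ell_u\in G(t)$ whenever $u<_Tt$, including the case $u=*$.
\item Some $s\in\s_\kappa$ extends the $\s$-part of every element of $\bigcup_{t<\alpha}g_t$.
\end{enumerate}
\end{claim}

\begin{proof}
The conditions $p_u$ have pairwise disjoint domains, which contain none of the $\gamma_t$. We let $p$ be their union, together with names $p(\gamma_t)$ for conditions $m_t\in\q(F_{\gamma_t})$ to be defined by recursion on $t$. The domain of $p$ is a union of $|\alpha|$ many Easton sets of ordinals above $\alpha$. So it is an Easton set, and it is bounded in $\kappa$.

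We describe the recursion in an extension by a generic containing the part of $p$ defined so far. Let $q_u=(\theta_u,X_u,c_u)$ be the value of $\dot q_u$. Then $\theta_*<\gamma_0$, and $\gamma_u<\theta_u<\gamma_{u+1}$ for $u\neq *$. For a limit ordinal $i\leq\alpha$, let
\[
\eta_i=\sup_{u<i}\gamma_u=\sup_{u<i}\theta_u.
\]
For a branch $B$ of $T$, let $c_B=\bigcup_{u\in B}c_u$, and put
\[
Z_i=\bigcup_{u<i}X_u\ \cup\ \{F\restrict c_B\mid B\text{ is a branch of $T$ cofinal in }i\}.
\]
No subsets of $\alpha$ are added, so all branches of $T$ are in $V$. We will arrange the following for every $t<\alpha$.
\begin{enumerate}
\item[(a)] $(\theta_t,X_t)$ extends $(\theta_u,X_u)$ for all $u<t$, and it extends $(\eta_t,Z_t)$ if $t$ is a limit ordinal.
\item[(b)] $q_t\leq q_u$ whenever $u<_Tt$.
\item[(c)] For $u<\alpha$, we have $\gamma_u\in c_t$ if and only if $u\leq_Tt$.
\end{enumerate}

First, we argue that if $i\leq\alpha$ is a limit ordinal and (a)--(c) hold below $i$, then $(\eta_i,Z_i)$ is a condition extending every $(\theta_u,X_u)$ with $u<i$. We verify the hypotheses of Lemma~\ref{lem:limit}. Suppose that $B$ is a branch cofinal in $i$. Then $i<\alpha$ by our assumption on $T$. By (b), $c_B$ is a club in $\eta_i$ that end-extends each $c_u$ with $u\in B$. So $F\restrict c_B$ is a counterexample, being a restriction of $F_{\gamma_i}$, and each of its proper initial segments is an initial segment of some $F\restrict c_u\in X_u$. Hypothesis (3) is vacuous since $\cf(\eta_i)\leq\alpha$.

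It remains to consider a thread $y$ through $\bigcup_{u<i}X_u$ of height $\eta_i$. In this case $\cf(i)=\lambda$ is uncountable, and the ordinals $\eta_j$ for limit $j<i$ form a club in $\eta_i$. So $\eta_j\in\Lim(c_y)$ for cofinally many limit $j<i$. For each such $j$, the initial segment of $y$ of height $\eta_j$ belongs to $Z_j$ by (a). So it equals $F\restrict c_{B_j}$ for some branch $B_j$ cofinal in $j$. By (c),
\[
B_j=\{*\}\cup\{u<j\mid\gamma_u\in c_y\}.
\]
Thus, the $B_j$ end-extend one another. Their union $B$ is a branch cofinal in $i$, and $y=F\restrict c_B\in Z_i$, as required. In particular, when $i=\alpha$, there is no such thread.

Now suppose that (a)--(c) hold below $t$. We define $m_t$, working in $V[G_{\gamma_t}]$. Let $(\zeta,Z)=(\eta_t,Z_t)$ if $t$ is a limit ordinal. Otherwise let $(\zeta,Z)=(\theta_u,X_u)$, where $u$ is the largest index less than $t$, which is $*$ if $t=0$. In either case $(\zeta,Z)\in\s_{\gamma_t}$, and $\zeta>\gamma_u$ for all ordinals $u<t$.

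Let $B$ be the set of predecessors of $t$ in $T$. If $B$ has a last element $u$, let $\bar q=q_u$. Otherwise $B$ is cofinal in some limit ordinal $i\leq t$, and we let $\bar q=(\eta_i,Z_i,c_B)$. This triple satisfies (Q1) by the definition of $Z_i$. It satisfies (Q2) below $\eta_i$ because the $q_u$ for $u\in B$ do, and at $\eta_i$ because every element of $Z_i$ of that height is a subset of $F$. In both cases, $\bar q$ is a condition in $\q(F_{\gamma_t})$ below every $q_u$ with $u\in B$. By (a), $(\zeta,Z)$ extends the $\s$-part of $\bar q$. Let $m_t$ be the condition that Lemma~\ref{lem:Q}~(2) produces from $\bar q$ and $(\zeta,Z)$.

Since $m_t\in g_t$, we have $q_t\leq m_t$ by Claim~\ref{cl:links}~(1). This gives (a) and (b). For (c), the club of $\bar q$ contains exactly those $\gamma_u$ with $u<_Tt$. To form the club of $m_t$, we added the height of $\bar q$ and some ordinals in $(\zeta,\gamma_t)$. None of these is an indiscernible, because the height of $\bar q$ is either some $\theta_u$ or some singular $\eta_i$. The club $c_t$ end-extends the club of $m_t$, whose height exceeds $\zeta$. It contains $\gamma_t$ because the conditions in $g_t$ have heights cofinal in $\gamma_t$, and it is contained in $\gamma_{t+1}$. So (c) holds, and the recursion is complete.

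If $u<_Tt$, then $p_u\in G$ and $q_u\geq m_t\in g_t$, which proves (1). For (2), we take $s=(\eta_\alpha,Z_\alpha)$. We showed above that this is a condition extending each $(\theta_t,X_t)$, and $q_t$ extends every element of $g_t$.
\end{proof}

We can now finish the proof. Let $\dot s$ name a condition as in Claim~\ref{cl:master}~(2). Since $p$ forces $\ell_*\in G(0)$ and $\ell_*$ lies below $k_0$, we have $(p,\dot s)\leq k_0$. Suppose that $G*H$ is generic for $\R_\kappa$ and contains $(p,\dot s)$, and let $f$ and $C$ be the values of $\dot f$ and $\dot C$. By the choice of $\dot s$, whenever some element of $G(t)$ lies below $k\in\R_\kappa\cap V_{\gamma_t}$, we have $k\in G*H$. It follows that $f$ agrees with $f^0_t$ on $\fin{\gamma_t}$.

Next, fix $\xi<\gamma_t$ and apply Claim~\ref{cl:dense} to the set of conditions that force some specific ordinal above $\xi$ into $\dot C$. We get such a condition in $(G*H)\cap V_{\gamma_t}$, and by elementarity the ordinal can be taken below $\gamma_t$. So $\gamma_t$ is a limit point of $C$, and hence $\gamma_t\in C$. The $\gamma_t$ remain regular and $\kappa$ remains inaccessible.

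Finally, suppose that $t_1<_T\cdots<_Tt_{n+1}$. By Claim~\ref{cl:master}~(1) and Claim~\ref{cl:links},
\begin{align*}
f(\{\gamma_{t_1},\ldots,\gamma_{t_n}\})
&=f^0_{t_{n+1}}(\{\gamma_{t_1},\ldots,\gamma_{t_n}\})\\
&=f^1_{t_n}(\{\gamma_{t_1},\ldots,\gamma_{t_{n-1}}\})=\cdots=f^n_{t_1}(\emptyset)=v_n.
\end{align*}
So $\la\gamma_t\mid t<\alpha\ra$ is the required sequence for $C$ and $f$.
\end{proof}

\section{Creating Erd\H os cardinals by small forcing}

The forcing $\p$ does not depend on $T$, so Theorem~\ref{th:tree} applies to all trees at once. As usual, Suslin trees are assumed to be normal, so that forcing with one adds a cofinal branch.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $G\subseteq\p$ be $V$-generic. Part (1) is Lemma~\ref{lem:none}. For (2), let $S$ be a $\lambda$-Suslin tree in $V[G]$. By enumerating it level by level, we may assume that $S$ is a tree on $\lambda$. It belongs to $V$ since no subsets of $\alpha$ were added.

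We stretch $S$ to a tree on $\alpha$. Write $\alpha=\sigma+\omega^\rho$ in ordinal arithmetic. Then $\rho$ is a limit ordinal of cofinality $\lambda$, and we fix an increasing continuous sequence $\la\rho_\xi\mid\xi<\lambda\ra$ cofinal in it. Partition $\alpha$ into the intervals
\[
J=[0,\ \sigma+\omega^{\rho_0})\quad\text{and}\quad J_\xi=[\sigma+\omega^{\rho_\xi},\ \sigma+\omega^{\rho_{\xi+1}})\quad\text{for }\xi<\lambda.
\]
Note that $J_\xi$ has order type $\omega^{\rho_{\xi+1}}$. Let $u<_Tt$ if $u<t$ and either $u\in J$, or $u\in J_\xi$ and $t\in J_{\xi'}$ for some $\xi\leq_S\xi'$. A cofinal branch of $T$ would give a chain of size $\lambda$ in $S$, so $T$ has none. By Theorem~\ref{th:tree}, every $\alpha$-Erd\H os cardinal $\kappa$ of $V$ is $T$-Erd\H os in $V[G]$.

If $b$ is a generic branch through $S$, then $J\cup\bigcup_{\xi\in b}J_\xi$ is a chain in $T$. Its order type is at least $\sigma+\omega^{\rho_{\xi+1}}$ for every $\xi\in b$, so it is $\alpha$. Since $|S|=\lambda<\kappa$, Lemma~\ref{lem:revive} shows that $\kappa$ is $\alpha$-Erd\H os in $V[G][b]$.
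\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:suslin}]
First add a Cohen real. This adds a Suslin tree $S$ (cf.~\cite{She}), and by Lemma~\ref{lem:revive} it preserves all $\omega_1$-Erd\H os cardinals. Now apply Theorem~\ref{th:main} with $\alpha=\omega_1$. The tree $S$ remains Suslin because no subsets of $\omega_1$ are added.
\end{proof}

\noindent The same argument works for every $\alpha$ of uncountable cofinality $\lambda$, using the standard $\lambda$-preserving forcing to add a $\lambda$-Suslin tree in the first step. We can also stop the iteration just after the least $\omega_1$-Erd\H os cardinal $\kappa$. The forcing then has size $\kappa$, so larger measurable or supercompact cardinals survive, and in the resulting model a Suslin tree lowers the least $\omega_1$-Erd\H os cardinal.

Among distributive posets of size $\omega_1$, our model realizes every instance of creation that is not ruled out in $\ZFC$. Indeed, suppose that $\B$ has size $\omega_1$, adds no countable sequences, and makes some $\kappa$ newly $\omega_1$-Erd\H os. Fix a ground model counterexample $x$ of height $\kappa$, and a name $\dot I$ forced by some condition to be homogeneous for $x$ of order type $\omega_1$. Consider the countable sets that some stronger condition forces to be initial segments of $\dot I$, ordered by end-extension. They form a tree of size $\omega_1$ with no uncountable chain, and $\B$ adds one. Conversely, in $V[G]$, any poset of size $\omega_1$ that adds a chain of order type $\omega_1$ to such a tree restores all the $\omega_1$-Erd\H os cardinals of $V$, by Theorem~\ref{th:tree} and Lemma~\ref{lem:revive}.

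\section{Extensions that cannot create Erd\H os cardinals}

We recall the definitions from~\cite{Ham}. A pair $V\subseteq V'$ has the \emph{$\delta$-cover property} if each subset of $V$ that has size less than $\delta$ in $V'$ is contained in a set of size less than $\delta$ in $V$. It has the \emph{$\delta$-approximation property} if a subset $A\in V'$ of $V$ belongs to $V$ whenever $A\cap z\in V$ for all $z$ of size less than $\delta$ in $V$. Forcing of infinite size $\mu$ gives both properties for $\delta=\mu^+$. So by Theorem~\ref{th:positive}, the tree in Theorem~\ref{th:main} cannot be replaced by any poset of size less than $\lambda$.

The proof of Theorem~\ref{th:positive} follows the pattern of Jensen's indiscernibles lemma (cf.~\cite{DJK}). We show that the limit types of the indiscernibles belong to the smaller model, and we recover a homogeneous set from them.

\begin{proof}[Proof of Theorem~\ref{th:positive}]
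Clearly $\kappa$ is inaccessible in $V$. Fix in $V$ a club $C\subseteq\kappa$ and a regressive function $f$, which we may assume is defined on all of $\fin\kappa$. In $V'$, let $I\subseteq C$ be the range of a good sequence for a structure with predicates for $C$ and $f$, and let $\gamma=\sup I$. For $n<\omega$ and $a\in\fin\gamma$, let
\[
f_n(a)=f(a\cup b),\quad\text{where $b$ is any $n$-element subset of $I$ above $a$.}
\]
By goodness and regressiveness, this does not depend on $b$. It follows that
\begin{equation}\label{eq:types}
f_n(a\cup\{\beta\})=f_{n+1}(a)\quad\text{for all $n<\omega$ and $a\in\fin\beta$}
\end{equation}
holds for every $\beta\in I$.

It suffices to show that $\la f_n\mid n<\omega\ra\in V$. For then the set $I^*$ of all $\beta\in C\cap\gamma$ satisfying (\ref{eq:types}) is in $V$. It contains $I$, so its order type is at least $\alpha$. Applying (\ref{eq:types}) $n$ times shows that $f(a)=f_0(a)=f_n(\emptyset)$ for all $a\in[I^*]^n$, so $I^*$ is homogeneous.

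In case (2), a cofinal subset of $I$ of order type $\omega$ belongs to $V$, and the sequence of the $f_n$ is definable from it and $f$.

In case (1), we have $\cf(\gamma)\geq\delta$ in $V'$. For each $\xi<\gamma$, the restriction of $f_n$ to $\fin\xi$ is computed from $f$ and a single finite set $b$, so it is in $V$. By the approximation property, $f_n\in V$. By the cover property, there is $Y\in V$ of size less than $\delta$, consisting of functions on $\fin\gamma$ and containing every $f_n$. Since $\cf(\gamma)\geq\delta$, there is $\beta\in I$ such that any two distinct elements of $Y$ already differ on $\fin\beta$. By (\ref{eq:types}), $f_{n+1}$ is then the unique $y\in Y$ such that $y(a)=f_n(a\cup\{\beta\})$ for all $a\in\fin\beta$. So the sequence can be defined by recursion in $V$ from $f_0$, $Y$ and $\beta$.
\end{proof}

Together, Theorems~\ref{th:main} and~\ref{th:positive} settle the matter for small forcing that adds no countable sequences. It can consistently create an $\alpha$-Erd\H os cardinal if and only if $\alpha$ has uncountable cofinality.

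Note also that under Martin's Axiom for $\omega_1$ many dense sets, no ccc forcing creates an $\omega_1$-Erd\H os cardinal. Given a name for a homogeneous set of order type $\omega_1$ for a ground model function, a filter deciding each of its elements yields such a set in the ground model. Martin's Axiom can be forced by small forcing. So, granting the consistency of an $\omega_1$-Erd\H os cardinal, the assertion that ccc forcing creates no $\omega_1$-Erd\H os cardinals is independent of $\ZFC$.

\begin{question}
Suppose that $\alpha$ is uncountable and has countable cofinality. Can a cofinality-preserving small forcing that adds countable sequences create an $\alpha$-Erd\H os cardinal?
\end{question}

\end{document}
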